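\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,enumerate}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{ex}{Example}[section]
\newcommand{\proof}{\noindent{\em Proof.}\quad}
\newcommand{\qed}{\hfill$\Box$\medbreak}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ff}{\mathfrak{f}}

\begin{document}
\title{Homogeneous bent functions of unbounded degree\\ via majority functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this work, we show that the algebraic degree of homogeneous bent functions is unbounded. The
homogeneous bent functions found in the literature are all quadratic or cubic, and the existence of
larger degrees is a long-standing open problem. Our construction is stated in the {\em composite representation}
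of Boolean functions: the outer function is a majority function, and its arguments are the disjoint
recovery functions of a linear code. For every $d=2^k+1$ this gives explicit homogeneous bent
functions of degree $d$ in every sufficiently large even number of variables, which confirms a
conjecture of Meng, Zhang, Yang and Cui for infinitely many degrees. The largest degree of a
homogeneous bent function in $n$ variables turns out to be $n^{1-o(1)}$. More precisely, it is at
least $n\,2^{-O(\sqrt{\log n\log\log n})}$ and at most $0.2201\,n+O(\log n)$. We also obtain
homogeneous vectorial bent functions with the maximal number of outputs. In another direction, we
prove that a homogeneous bent function of degree $d$ with an affine derivative exists if and only if
$d-1$ is a power of two.
\end{abstract}

\section{Introduction}

The \emph{bent} functions of Rothaus \cite{Rot} are the Boolean functions in an even number $n$ of
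variables that lie farthest from all affine functions. For $n\geq4$ their algebraic degree is at most
$n/2$, and the Maiorana-McFarland class ($\mathcal{MM}$) \cite{McF} realizes every degree from $2$ to
$n/2$. Much less is known when the function has to be \emph{homogeneous}, that is, when all monomials
of its algebraic normal form must have the same degree. Such functions were first considered by Qu,
Seberry and Pieprzyk \cite{QSP}, with fast evaluation in mind, who found cubic examples in six
variables. An infinite cubic family was given by Seberry, Xia and Pieprzyk \cite{SXP}. Further cubic
examples came from invariant theory \cite{CRB}, and Polujan and Pott \cite{PP} showed that some of
them lie outside the completed $\mathcal{MM}$ class. Recent evolutionary searches
\cite{Evo1,Evo2} report that even the cubic case is difficult to reach by computer.

For larger degrees the results in the literature are, to the best of our knowledge, all negative. Xia,
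Seberry, Pieprzyk and Charnes \cite{XSPC} excluded the degree $n/2$ for $n>6$. Meng, Zhang, Yang and Cui
\cite{Meng} excluded the degrees $d\geq n/2-j$ whenever
$\sum_{i\leq j+1}\binom{n/2+1}{i}<2^{n/2-1}$, which amounts to $d\leq(1/4+o(1))n$. They also
conjectured that every degree $d\geq 2$ occurs once $n$ is large enough. Whether any degree above three
occurs is recorded as open in \cite[Section 1]{PP}, see also \cite{Tok}. Thus, if $\Delta(n)$ denotes the
largest degree of a homogeneous bent function in $n$ variables, the known estimates for large even $n$ are
$$3\leq\Delta(n)\leq(1/4+o(1))\,n.$$

In this work we state our construction in the composite representation of Hod\v zi\'c, Pasalic and
Wei \cite{HPW}, in which a Boolean function is written as
\begin{equation}\label{eq:comp}
\ff(z)=f(H(z))=f(h_1(z),\ldots,h_t(z)).
\end{equation}
Following \cite{HPW}, we call $f$ the \emph{form} and $h_1,\ldots,h_t$ the \emph{coordinate functions}.
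The method of \cite{HPW} is to choose the form for the sake of its Walsh support, since the support
decides which linear combinations of the $h_j$ have to be controlled, and only then to look for the
coordinate functions. Homogeneity is not considered in \cite{HPW}, but our construction can be described in similar terms. We take
a homogeneous form whose Walsh support contains only vectors of odd weight. We feed it with linear
functions that have no variable in common and yet coincide on a large linear code. The first requirement
makes the composition homogeneous, and the second makes it behave like a single variable along the code.

The ingredients that we borrow are the following. The idea of making an $\mathcal{MM}$ function
homogeneous by a linear change of variables goes back to the cubic construction in \cite{SXP}. Our
composition is a one-step majority-logic decoder in the sense of Massey \cite{Massey}. The codes that we
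need are the PIR codes of Fazeli, Vardy and Yaakobi \cite{FVY}, and the most efficient ones used here are
the multiplicity codes of \cite{KSY}, whose disjoint recovery sets were described in \cite{AY}. What is
new is the use of these decoders as homogeneous substitutes for the variables of a bent function. Our main
contributions are the following:
\begin{itemize}
\item The existence problem above is solved in Section \ref{sec:generic}. For every $d=2^k+1$, $k\geq1$,
there is a homogeneous bent function of degree $d$ in every even number $n\geq32(d-1)(d-2)$ of variables
(Theorems \ref{th:A} and \ref{th:alln}). A function of degree five is written out in Example
\ref{ex:five}.
\item The growth of $\Delta(n)$ is determined up to a factor $n^{o(1)}$. By Corollary \ref{cor:lower} and
Theorem \ref{th:upper},
$$n\,2^{-O(\sqrt{\log n\log\log n})}\leq\Delta(n)\leq0.2201\,n+O(\log n).$$
\item For fixed $d=2^k+1$ there are $2^{\Theta(n^d)}$ homogeneous bent functions of degree $d$ (Corollary
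\ref{cor:count}). There are also vectorial bent functions with $n/2$ outputs whose components are all
homogeneous of degree $d$ (Theorem \ref{th:B}).
\item The degrees of homogeneous bent functions that have an affine derivative are exactly the numbers
$2^k+1$, $k\geq0$ (Theorem \ref{th:affine}).
\end{itemize}

We do not prove the conjecture of \cite{Meng} for every degree. All our functions are linearly equivalent
to $x\cdot y\oplus g(y)$, and the last item shows that no other degree can be reached in this class.

\section{Preliminaries}\label{sec:pre}

We write $\oplus$ for addition over $\F_2$, $x\cdot y$ for the dot product, $wt(x)$ for the Hamming weight
and $[1,t]=\{1,\ldots,t\}$. The all-zero and all-one vectors are $\mathbf{0}$ and $\mathbf{1}$, and
logarithms are binary. The set of Boolean functions on $\F_2^n$ is $\mathcal{B}_n$. For
$T\subseteq[1,n]$ let $z_T=\prod_{i\in T}z_i$. Each $f\in\mathcal{B}_n$ is a sum of such monomials in
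exactly one way, its algebraic normal form (ANF). Let $\HH_{n,d}$ be the linear span of the monomials
$z_T$ with $\#T=d$. Its nonzero elements are the \emph{homogeneous functions of degree $d$}. Linear
functions are called \emph{disjoint} if no variable occurs in two of them.

\subsection{Bent functions and composite representation}

The Walsh-Hadamard transform (WHT) of $f\in\mathcal{B}_n$ is
$W_f(\omega)=\sum_{z}(-1)^{f(z)\oplus\omega\cdot z}$. We use the following standard notions and facts.
\begin{itemize}
\item The \emph{Walsh support} of $f$ is $S_f=\{\omega:W_f(\omega)\neq0\}$.
\item The function $f$ is \emph{bent} if $|W_f(\omega)|=2^{n/2}$ for all $\omega$. Equivalently, the
\emph{derivative} $D_cf(z)=f(z\oplus c)\oplus f(z)$ is balanced for all $c\neq\mathbf{0}$. Bentness is
preserved by invertible linear changes of variables.
\item For any $g\in\mathcal{B}_m$ the function
\begin{equation}\label{eq:MM}
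x\cdot y\oplus g(y),\qquad x,y\in\F_2^m,
\end{equation}
is bent \cite{Rot}. Indeed, summing over $x$ first shows that its WHT at $(\alpha,\beta)$ equals
$2^m(-1)^{g(\alpha)\oplus\alpha\cdot\beta}$.
\item If $\ff$ is given by (\ref{eq:comp}), then the inverse WHT of the form yields
\begin{equation}\label{eq:expand}
(-1)^{\ff(z)}=2^{-t}\sum_{\omega\in S_f}W_f(\omega)(-1)^{\omega\cdot H(z)}.
\end{equation}
The WHT of this identity is the formula on which \cite{HPW} is based.
\end{itemize}

\subsection{Codes with disjoint recovery functions}

By a \emph{$(\kappa,r)$-code} we mean a systematic linear code
$C=\{(x,xP):x\in\F_2^\kappa\}$, where $P$ is a binary $\kappa\times r$ matrix. Thus $\kappa$ is the
dimension and $r$ is the redundancy. The \emph{syndrome} of $z=(z',z'')\in\F_2^\kappa\times\F_2^r$ is
$\sigma(z)=z''\oplus z'P$. The map $z\mapsto(z',\sigma(z))$ is a linear bijection, and
\begin{equation}\label{eq:split}
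z=(z',z'P)\oplus(\mathbf{0},\sigma(z)),\qquad (z',z'P)\in C.
\end{equation}

\begin{defi}
A \emph{recovery function} for the position $i$ is a linear function $h$ on $\F_2^{\kappa+r}$ such that
$h(c)=c_i$ for all $c\in C$. The code $C$ is a \emph{$t$-PIR code} \cite{FVY} if every $i\in[1,\kappa]$
has $t$ disjoint recovery functions. The pair $(\kappa,r)$ is \emph{$t$-admissible} if some
$(\kappa,r)$-code is a $t$-PIR code.
\end{defi}

\begin{lemma}\label{lem:adm}
Let $(\kappa,r)$ be $t$-admissible. Then so are:
\begin{enumerate}[i)]
\item $(\kappa',r')$, whenever $1\leq\kappa'\leq\kappa$ and $r'\geq r$;
\item $(j\kappa,jr)$, for every integer $j\geq1$.
\end{enumerate}
\end{lemma}
\proof $i)$ Delete the last $\kappa-\kappa'$ rows of $P$, and set the corresponding variables to zero in
the recovery functions. Then append $r'-r$ zero columns to $P$.

$ii)$ Use the block diagonal matrix with $j$ blocks equal to $P$.\qed

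The next lemma is the classical source of such codes, cf.\ \cite{Massey,FVY}.

\begin{lemma}\label{lem:lines}
Consider $\kappa$ points and $r$ sets of points, called lines. Assume that two distinct points lie on at
most one common line, and that every point lies on at least $t-1$ lines. Then the point-line incidence
matrix $P$ defines a $t$-PIR $(\kappa,r)$-code.
\end{lemma}
\proof The code has one variable $z_i$ for each point and one variable $z_L$ for each line, and the
coordinates of the syndrome are $\sigma_L(z)=z_L\oplus\bigoplus_{j\in L}z_j$. For a point $i$, the functions
\begin{equation}\label{eq:rec}
z_i\qquad\text{and}\qquad z_i\oplus\sigma_L(z)=z_L\oplus\bigoplus_{j\in L\setminus\{i\}}z_j\quad(L\ni i)
\end{equation}
are recovery functions. They are disjoint, because two lines through $i$ share no other point.\qed

\section{Homogeneous forms and their coordinate functions}\label{sec:forms}

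In this section we first specify the form, and then the coordinate functions that it requires. From now on
\begin{equation}\label{eq:param}
k\geq1,\qquad \delta=2^k,\qquad t=2\delta-1,\qquad d=\delta+1.
\end{equation}

\subsection{A homogeneous form with Walsh support of odd weight}

Substituting linear functions into a homogeneous form usually destroys homogeneity, because $z_i^2=z_i$.
This does not happen when no variable is repeated.

\begin{lemma}\label{lem:disjoint}
If $f\in\HH_{p,e}$ and $h_1,\ldots,h_p\in\mathcal{B}_n$ are disjoint linear functions, then
$f(h_1,\ldots,h_p)\in\HH_{n,e}$.
\end{lemma}
\proof Each monomial of $f$ becomes a product of $e$ disjoint linear functions. Every term in the
expansion of this product consists of $e$ distinct variables.\qed

Our form is the elementary symmetric function
$$\mu_k(a_1,\ldots,a_t)=\bigoplus_{T\subseteq[1,t],\;\#T=\delta}a_T\;\in\;\HH_{t,\delta}.$$
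The following properties of $\mu_k$ are well known.

\begin{lemma}\label{lem:maj}
The form $\mu_k$ is the majority function on $\F_2^t$, and every $\omega\in S_{\mu_k}$ has odd weight.
\end{lemma}
\proof We have $\mu_k(a)\equiv\binom{wt(a)}{2^k}\pmod 2$. By Lucas' theorem, this is the binary digit of
$wt(a)$ that belongs to $2^k$. Since $wt(a)<2^{k+1}$, it equals $1$ exactly when $wt(a)\geq\delta$. As
$t=2\delta-1$, it follows that $\mu_k(a\oplus\mathbf{1})=\mu_k(a)\oplus1$. Replacing $a$ by
$a\oplus\mathbf{1}$ in the WHT now gives $W_{\mu_k}(\omega)=-(-1)^{wt(\omega)}W_{\mu_k}(\omega)$. Hence
$W_{\mu_k}(\omega)=0$ when $wt(\omega)$ is even.\qed

\begin{ex}
For $k=1$ we get $\mu_1=a_1a_2\oplus a_1a_3\oplus a_2a_3$, with Walsh support
$\{(1,0,0),(0,1,0),(0,0,1),(1,1,1)\}$. This form is analyzed in \cite{HPW}, where its coordinate functions
are bent. For $k=2$, the form $\mu_2$ is the sum of all $35$ quartic monomials in seven variables.
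\end{ex}

\subsection{Coordinate functions from linear codes}

By (\ref{eq:expand}) and Lemma \ref{lem:maj}, only sums of an odd number of coordinate functions matter.
An odd sum of recovery functions for one position is again a recovery function for that position. This
gives the main tool of the article.

\begin{prop}\label{prop:key}
Let $C$ be a $(\kappa,r)$-code with syndrome $\sigma$. Let $h_1,\ldots,h_t$ be disjoint recovery functions
for a position $i\in[1,\kappa]$, and put $\Gamma=\mu_k(h_1,\ldots,h_t)$. Then:
\begin{enumerate}[i)]
\item $\Gamma\in\HH_{\kappa+r,\delta}$.
\item There is $G\in\mathcal{B}_r$ such that $\Gamma(z)=z_i\oplus G(\sigma(z))$ for all $z$.
\end{enumerate}
\end{prop}
\proof $i)$ This is Lemma \ref{lem:disjoint}.

$ii)$ Let $H=(h_1,\ldots,h_t)$ and $c\in C$, so that $H(c)=(c_i,\ldots,c_i)$. Every $\omega\in S_{\mu_k}$
has odd weight, and therefore $\omega\cdot H(z\oplus c)=\omega\cdot H(z)\oplus c_i$. By (\ref{eq:expand}),
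$$\Gamma(z\oplus c)=\Gamma(z)\oplus c_i\qquad\text{for all } z \text{ and all } c\in C.$$
Applying this to the decomposition (\ref{eq:split}) gives
$\Gamma(z)=z_i\oplus\Gamma(\mathbf{0},\sigma(z))$. Thus $G(y)=\Gamma(\mathbf{0},y)$ has the required
property.\qed

For a $t$-PIR code we choose one such function $\Gamma_i$ for each $i\in[1,\kappa]$, and call
$\Gamma=(\Gamma_1,\ldots,\Gamma_\kappa)$ a \emph{decoder} of the code. Its coordinates are homogeneous of
degree $\delta$, and they differ from $z_1,\ldots,z_\kappa$ only by functions of the syndrome.

\section{Constructions of homogeneous bent functions}\label{sec:cons}

In this section we substitute decoders for $x$ and syndromes for $y$ in the function $x\cdot y$. The
resulting error depends on $y$ alone, and so it is absorbed by the arbitrary function $g$ in (\ref{eq:MM}).

\subsection{A generic method using two codes}\label{sec:generic}

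To keep each decoder away from the variables of the syndrome that multiplies it, we use two codes on
separate sets of variables.

\begin{theo}[Generic method A]\label{th:A}
Let $m=\kappa_1+\kappa_2$. Let $C_1$ be a $t$-PIR $(\kappa_1,\kappa_2)$-code and $C_2$ a $t$-PIR
$(\kappa_2,\kappa_1)$-code, with syndromes $\sigma^{(1)},\sigma^{(2)}$ and decoders
$\Gamma^{(1)},\Gamma^{(2)}$. Then
\begin{equation}\label{eq:main}
\ff(u,v)=\Gamma^{(1)}(u)\cdot\sigma^{(2)}(v)\oplus\Gamma^{(2)}(v)\cdot\sigma^{(1)}(u),\qquad u,v\in\F_2^m,
\end{equation}
is a homogeneous bent function of degree $d=2^k+1$ in $2m$ variables. It is obtained from a function
(\ref{eq:MM}) by an invertible linear change of variables.
\end{theo}
\proof The vectors $\Gamma^{(1)}(u)$ and $\sigma^{(2)}(v)$ have length $\kappa_1$, while
$\Gamma^{(2)}(v)$ and $\sigma^{(1)}(u)$ have length $\kappa_2$. So (\ref{eq:main}) is well defined. By
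Proposition \ref{prop:key}-$(i)$, each of its summands is the product of a homogeneous function of degree
$\delta$ in one of the blocks $u,v$ and a linear function in the other block. Hence $\ff\in\HH_{2m,d}$.

Let $x_1$ consist of the first $\kappa_1$ coordinates of $u$, and $x_2$ of the first $\kappa_2$ coordinates
of $v$. Put
$$y_1=\sigma^{(2)}(v),\qquad y_2=\sigma^{(1)}(u),\qquad x=(x_1,x_2),\qquad y=(y_1,y_2).$$
The maps $u\mapsto(x_1,y_2)$ and $v\mapsto(x_2,y_1)$ are linear bijections, and hence so is
$(u,v)\mapsto(x,y)$. By Proposition \ref{prop:key}-$(ii)$, there are vectorial functions $G_1,G_2$ with
$\Gamma^{(1)}(u)=x_1\oplus G_1(y_2)$ and $\Gamma^{(2)}(v)=x_2\oplus G_2(y_1)$. Consequently,
$$\ff(u,v)=x\cdot y\oplus g(y),\qquad g(y)=G_1(y_2)\cdot y_1\oplus G_2(y_1)\cdot y_2 .$$
Thus $\ff$ is bent. In particular $\ff\neq0$, so that $\ff$ is homogeneous of degree exactly $d$.\qed

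\begin{ex}\label{ex:five}
Let $k=2$, so that $t=7$ and $d=5$. The $30$ differences of distinct elements of
$S=\{0,1,4,10,12,17\}$ are pairwise distinct modulo $31$. For $u=(a_i,b_i)_{i\in\mathbb{Z}_{31}}$ define
$$\sigma_i(u)=b_i\oplus\bigoplus_{s\in S}a_{i-s},\qquad
h_{i,s}(u)=b_{i+s}\oplus\bigoplus_{s'\in S\setminus\{s\}}a_{i+s-s'}\quad(s\in S).$$
The seven functions $a_i$ and $h_{i,s}=a_i\oplus\sigma_{i+s}$ are disjoint, and so $\sigma$ is the syndrome
of a $7$-PIR $(31,31)$-code. Let
$\Gamma_i=\mu_2(a_i,h_{i,0},h_{i,1},h_{i,4},h_{i,10},h_{i,12},h_{i,17})$. By Theorem \ref{th:A},
$$\ff(u,v)=\bigoplus_{i\in\mathbb{Z}_{31}}\big(\Gamma_i(u)\sigma_i(v)\oplus\Gamma_i(v)\sigma_i(u)\big)$$
is a homogeneous bent function of degree five in $124$ variables.
\end{ex}

A single code of rate at least $2/3$ already provides all large even dimensions.

\begin{lemma}\label{lem:alln}
If $(\kappa,r)$ is $t$-admissible and $\kappa\geq2r>0$, then the codes required in Theorem \ref{th:A} exist
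for every $m\geq2r$.
\end{lemma}
\proof Let $j=\lfloor m/(2r)\rfloor\geq1$, so that $2jr\leq m\leq4jr$. Both
$\kappa_1=\lfloor m/2\rfloor$ and $\kappa_2=\lceil m/2\rceil$ lie between $jr$ and $2jr$. By Lemma
\ref{lem:adm} the pair $(2jr,jr)$ is $t$-admissible, and hence so are $(\kappa_1,\kappa_2)$ and
$(\kappa_2,\kappa_1)$.\qed

\begin{theo}\label{th:alln}
Let $d=2^k+1$ with $k\geq1$. For every even $n\geq32(d-1)(d-2)$ there is a homogeneous bent function of
degree $d$ in $n$ variables.
\end{theo}
\proof Take the affine plane of order $q=4\delta$, and keep the lines of $t-1=2\delta-2$ parallel classes.
By Lemma \ref{lem:lines}, the pair $\kappa=16\delta^2$, $r=8\delta(\delta-1)$ is $t$-admissible. Since
$\kappa\geq2r$, Lemma \ref{lem:alln} and Theorem \ref{th:A} give the required function for every even
$n\geq4r=32(d-1)(d-2)$.\qed

\begin{cor}\label{cor:count}
For fixed $d=2^k+1$ and even $n\to\infty$, the number of homogeneous bent functions of degree $d$ in $n$
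variables is $2^{\Theta(n^d)}$.
\end{cor}
\proof The number is at most $\#\HH_{n,d}=2^{\binom{n}{d}}$. For the lower bound, let $n_0=32(d-1)(d-2)$
and $\nu=\lfloor n/n_0\rfloor$. Split the variables into $\nu$ blocks of even sizes at least $n_0$, and let
$\ff$ be the sum of functions from Theorem \ref{th:alln}, one on each block. After a linear change of
variables within the blocks, $\ff=x\cdot y\oplus g(y)$. Choose one coordinate $\eta_j$ of $y$ from the
$j$-th block. As functions of the original variables, $\eta_1,\ldots,\eta_\nu$ are nonzero, linear and
disjoint. For every $\xi\in\HH_{\nu,d}$, the function $\ff\oplus\xi(\eta_1,\ldots,\eta_\nu)$ is bent by
(\ref{eq:MM}) and lies in $\HH_{n,d}$ by Lemma \ref{lem:disjoint}. The $\eta_j$ are linearly independent,
so these $2^{\binom{\nu}{d}}$ functions are distinct.\qed

\subsection{Almost linear degree}\label{sec:mult}

Theorem \ref{th:alln} reaches degrees of order $\sqrt n$. To go further we replace affine planes by
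multiplicity codes. The codes in the next lemma are due to Kopparty, Saraf and Yekhanin \cite{KSY}, and the
recovery sets are those of Asi and Yaakobi \cite{AY}. We include the proof because we let the number $\ell$
of indeterminates grow.

\begin{lemma}\label{lem:mult}
Let $\ell\geq2$, and let $s$ and $q$ be powers of two with $s\geq4\ell^2$ and $q\geq2s$. Then there is a
$(q/s)^{\ell-1}$-admissible pair $(\kappa,r)$ with $\kappa\geq2r>0$ and $\kappa+r\leq q^{\ell+1}s^\ell$.
\end{lemma}
\proof Let $Q\in\F_q[X_1,\ldots,X_\ell]$ have degree less than $s(q-1)$. The \emph{symbol} of $Q$ at
$w\in\F_q^\ell$ is the list of coefficients of all monomials of degree less than $s$ in $Q(w+X)$. Encode $Q$
by its $q^\ell$ symbols, writing each element of $\F_q$ in a fixed basis over $\F_2$. This gives a binary
linear code of length
$$N=(\log q)\,q^\ell\binom{s+\ell-1}{\ell}\leq q^{\ell+1}s^\ell.$$

We first check that the encoding is injective. Put $Y_i=X_i^q+X_i$. Repeated division gives
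$Q=\sum_\alpha Q_\alpha Y_1^{\alpha_1}\cdots Y_\ell^{\alpha_\ell}$, where each $Q_\alpha$ has degree less
than $q$ in every indeterminate, and $q|\alpha|\leq\deg Q$ whenever $Q_\alpha\neq0$. Here
$|\alpha|=\sum_i\alpha_i$. If $Q\neq0$, choose $\beta$ with $Q_\beta\neq0$ and $|\beta|$ minimal, and then
$w$ with $Q_\beta(w)\neq0$. Notice that $|\beta|<s$. Since $Y_i(w+X)=X_i+X_i^q$, the part of degree
$|\beta|$ in $Q(w+X)$ is $\sum_{|\alpha|=|\beta|}Q_\alpha(w)X^\alpha\neq0$. Thus the symbol at $w$ is
nonzero.

The dimension of the code is therefore $\kappa=(\log q)\binom{s(q-1)+\ell-1}{\ell}$, and
$$1>\frac{\kappa}{N}=\prod_{i=0}^{\ell-1}\frac{s(q-1)+i}{q(s+i)}
\geq\Big(1-\frac1q\Big)^{\ell}\Big(1-\frac{\ell}{s}\Big)^{\ell}
\geq1-\frac{\ell}{q}-\frac{\ell^2}{s}\geq\frac{11}{16}.$$
Hence $r=N-\kappa$ satisfies $\kappa\geq2r>0$.

Now fix $w$. For a direction $v=(1,v_2,\ldots,v_\ell)$ consider the polynomial
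$p_v(\lambda)=Q(w+\lambda v)$. The symbol at $w+\lambda_0v$ determines $p_v$ modulo
$(\lambda-\lambda_0)^s$. As $\deg p_v<s(q-1)$, the symbols on the punctured line
$\{w+\lambda_0v:\lambda_0\neq0\}$ determine $p_v$. The coefficient of $\lambda^j$ in $p_v$ is $R_j(v)$,
where $R_j$ is the part of degree $j$ in $Q(w+X)$. For $j<s$, the polynomial $R_j$ is determined by its
values on any grid $\{1\}\times A_2\times\cdots\times A_\ell$ with $\#A_i=s$. So the punctured lines whose
directions lie in such a grid determine the symbol at $w$.

A partition of $\F_q$ into $q/s$ sets of size $s$ produces $(q/s)^{\ell-1}$ disjoint grids, and punctured
lines with distinct directions are disjoint. Thus every bit of a codeword is determined by each of
$(q/s)^{\ell-1}$ disjoint sets of bits. In a binary linear code, a bit that is determined by a set of bits
is the sum of some of them. Moving an information set to the first $\kappa$ positions completes the
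proof.\qed

\begin{theo}\label{th:near}
There is an absolute constant $A$ with the following property. If $k\geq2$ and $n$ is even with
$\log n\geq k+A\sqrt{k\log k}$, then there is a homogeneous bent function of degree $2^k+1$ in $n$ variables.
\end{theo}
\proof Let $\ell=1+\lceil\sqrt{k/\log k}\,\rceil$, and let $s$ be the power of two with
$4\ell^2\leq s<8\ell^2$. Put $a=\lceil(k+1)/(\ell-1)\rceil$ and $q=2^as$. Then
$(q/s)^{\ell-1}\geq2^{k+1}>t$, so the pair $(\kappa,r)$ of Lemma \ref{lem:mult} is $t$-admissible. Moreover,
\begin{eqnarray*}
\log(\kappa+r)&\leq&a(\ell-1)+2a+(2\ell+1)\log s\\
&\leq&k+\ell+2a+(2\ell+1)\log(8\ell^2)\;=\;k+O(\sqrt{k\log k}).
\end{eqnarray*}
By Lemma \ref{lem:alln}, Theorem \ref{th:A} applies to every even $n\geq4r$.\qed

\begin{cor}\label{cor:lower}
For even $n\to\infty$ we have $\Delta(n)\geq n\,2^{-O(\sqrt{\log n\log\log n})}$.
\end{cor}
\proof Apply Theorem \ref{th:near} with $k=\lfloor\log n-A\sqrt{\log n\log\log n}\rfloor$.\qed

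\subsection{A vectorial method using a single code}

A function $F:\F_2^n\to\F_{2^m}$ is \emph{vectorial bent} if its components $Tr(\alpha F)$, $\alpha\neq0$,
are all bent, where $Tr$ is the absolute trace. This forces $m\leq n/2$ \cite{Nyberg}. To attain the bound
we must be able to multiply every information bit by every syndrome bit. We achieve this by choosing the
coordinate functions separately for each product. The geometry below is that of Wenger \cite{Wenger}.

\begin{theo}[Generic method B]\label{th:B}
Let $d=2^k+1$ with $k\geq1$, and let $m=8(d-1)^3$. There is a vectorial bent function
$F:\F_2^{2m}\to\F_{2^m}$ all of whose components are homogeneous of degree $d$.
\end{theo}
\proof Let $q=2\delta$. Take the $m=q^3$ points of $\F_q^3$, and the $m$ lines whose directions are
$(1,\lambda,\lambda^2)$, $\lambda\in\F_q$. Lemma \ref{lem:lines} gives an $(m,m)$-code in which each point
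$i$ has the $q+1=t+2$ disjoint recovery functions (\ref{eq:rec}).

We claim that, for any line $L$, at most two of them share a variable with $\sigma_L$. If $i\in L$, only
$z_i$ and $z_i\oplus\sigma_L$ do so. If $i\notin L$, then $z_i$ does not, and $z_i\oplus\sigma_{L'}$ does
only if $L'$ meets $L$. Two such lines $L',L''$ through $i$ would give, together with $L$, three coplanar
lines with distinct directions. This is impossible, since any three of the vectors $(1,\lambda,\lambda^2)$
are linearly independent. The claim follows.

Hence Proposition \ref{prop:key} provides, for all $i$ and $L$, a function
$\Gamma_{i,L}(z)=z_i\oplus G_{i,L}(\sigma(z))$ in $\HH_{2m,\delta}$ that involves no variable of
$\sigma_L$. In particular, $\Gamma_{i,L}\sigma_L\in\HH_{2m,d}$. Let $(\beta_i)$ and $(\gamma_L)$ be bases of
$\F_{2^m}$ over $\F_2$, and define
$$F(z)=\sum_{i,L}\Gamma_{i,L}(z)\,\sigma_L(z)\,\beta_i\gamma_L .$$
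Every component of $F$ lies in $\HH_{2m,d}$. In the coordinates $x=\sum_iz_i\beta_i$ and
$y=\sum_L\sigma_L(z)\gamma_L$ we have $F=xy+G(y)$ for some function $G$. For $\alpha\neq0$ the bilinear form
$Tr(\alpha xy)$ is nondegenerate, so $Tr(\alpha F)$ is linearly equivalent to a function (\ref{eq:MM}) and
is bent.\qed

\section{Necessary conditions on the degree}\label{sec:nec}

In this section we show that Corollary \ref{cor:lower} is optimal up to a factor $n^{o(1)}$, and we explain
why the degrees $2^k+1$ appear. The convention (\ref{eq:param}) is no longer in force.

\subsection{An upper bound}

Let $B_i=\{z\in\F_2^n:wt(z)\leq i\}$, and let $\mathsf{h}$ denote the binary entropy function. The following
result applies Lindsey's classical bound on constant submatrices of a Hadamard matrix. It lowers the
constant $1/4$ that follows from \cite{Meng}.

\begin{theo}\label{th:upper}
If there is a homogeneous bent function of degree $d$ in $n$ variables, then
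$\#B_i\cdot\#B_j\leq2^n$ for all $i,j\geq0$ with $i+j=d-1$. Consequently,
$\Delta(n)\leq2\theta n+O(\log n)$, where $\theta<1/2$ is defined by $\mathsf{h}(\theta)=1/2$, so that
$2\theta=0.22005\ldots$
\end{theo}
\proof Let $\ff$ be such a function, and consider the matrix $M=\big((-1)^{\ff(a\oplus b)}\big)_{a,b\in\F_2^n}$.
The nontrivial derivatives of $\ff$ are balanced, so $MM^T=2^nI$. Every monomial of degree $d$ vanishes on
$B_{d-1}$, and hence all entries of $M$ in $B_i\times B_j$ equal $1$. If $\phi_i$ denotes the indicator
vector of $B_i$, the Cauchy-Schwarz inequality gives
$$\#B_i\cdot\#B_j=\phi_i^TM\phi_j\leq2^{n/2}\sqrt{\#B_i\cdot\#B_j},$$
which is the first statement.

For $i=\lfloor(d-1)/2\rfloor\leq n/2$ we obtain $\binom{n}{i}\leq\#B_i\leq2^{n/2}$. Since
$\binom{n}{i}\geq2^{n\mathsf{h}(i/n)}/(n+1)$, it follows that
$\mathsf{h}(i/n)\leq1/2+\log(n+1)/n$. The function $\mathsf{h}$ is increasing on $[0,1/2]$ and
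$\mathsf{h}'(\theta)>0$. Thus $i\leq\theta n+O(\log n)$, and it remains to notice that $d\leq2i+2$.\qed

\subsection{Homogeneous bent functions with an affine derivative}

We say that $\ff$ \emph{has an affine derivative} if $D_c\ff$ is affine for some $c\neq\mathbf{0}$. This is
the case for all functions (\ref{eq:MM}), and also for the cubic family of \cite{SXP}, see \cite{PP}.

\begin{lemma}\label{lem:der}
If $\ff\in\HH_{n,d}$ and $D_c\ff\neq0$, then $d-\deg D_c\ff$ is a power of two.
\end{lemma}
\proof Let $I=\{i:c_i=1\}$. Define linear operators $\partial_j$ on $\mathcal{B}_n$ by
$$\partial_jz_T=\bigoplus_{J\subseteq T\cap I,\;\#J=j}z_{T\setminus J}.$$
Expanding $\prod_{i\in T}(z_i\oplus c_i)$ shows that $D_c\ff=\bigoplus_{j=1}^d\partial_j\ff$, where
$\partial_j\ff\in\HH_{n,d-j}$. Thus $d-\deg D_c\ff$ is the least $j\geq1$ with $\partial_j\ff\neq0$. Counting
the subsets of size $i$ in a set of size $j$ gives $\partial_{j-i}\partial_i=\binom{j}{i}\partial_j$.

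Suppose that this least $j$ is not a power of two, and let $i$ be the largest power of two dividing it. Then
$0<i<j$, and $\binom{j}{i}$ is odd by Lucas' theorem. Hence
$\partial_j\ff=\partial_{j-i}\partial_i\ff=0$, a contradiction.\qed

\begin{theo}\label{th:affine}
Let $d\geq2$. There is a homogeneous bent function of degree $d$ with an affine derivative if and only if
$d=2^k+1$ for some $k\geq0$.
\end{theo}
\proof A nontrivial derivative of a bent function is balanced. If it is affine, its degree is therefore
exactly one, and $d-1$ is a power of two by Lemma \ref{lem:der}. Conversely, for $k=0$ take $z_1z_2$. For
$k\geq1$ take a function from Theorem \ref{th:alln}, which is linearly equivalent to a function
(\ref{eq:MM}).\qed

\begin{rem}
The same restriction is visible at the level of the form. If all vectors in $S_f$ have odd weight, then
$D_{\mathbf{1}}f=1$. By Lemma \ref{lem:der}, a homogeneous form with this property has degree $2^k$, so
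replacing $\mu_k$ by another form in Proposition \ref{prop:key} yields no new degrees.
\end{rem}

\section{Conclusions}

Composing a majority form with the recovery functions of a linear code produces homogeneous bent functions
of every degree $2^k+1$, and shows that the largest degree in $n$ variables is $n^{1-o(1)}$. Two questions
are not answered here. The first is whether $\Delta(n)$ grows linearly in $n$. The second is the conjecture
of \cite{Meng} for the remaining degrees, where by Theorem \ref{th:affine} any solution must consist of bent
functions without affine derivatives.

\end{document}
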